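\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\B}{\mathcal B}

\title[Mean bounded Lamperti operators]{Maximal ergodic inequalities for mean bounded Lamperti operators on noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a positive Lamperti operator on a semifinite noncommutative $L_p$-space, $1<p<\infty$, satisfies the maximal ergodic inequality if and only if its ergodic averages are uniformly bounded. Hong, Ray and Wang obtained the inequality assuming that the powers are bounded, the adjoint is also Lamperti and the algebra is finite. None of these assumptions is needed. On measure spaces our theorem removes invertibility from a theorem of Mart\'in-Reyes and de la Torre, with the optimal power of the mean bound. We also prove the inequality, with a linear bound and without positivity, on the closed convex hull of any bounded semigroup of Lamperti operators. The main tool is a filling scheme which can be replaced, up to equivalence of spectral projections, by a commutative one.
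\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $1<p<\infty$, $p'=p/(p-1)$, and
\[A_n(T)=\frac1n\sum_{k=0}^{n-1}T^k,\qquad n\geq1.\]
Akcoglu \cite{Ak} proved that $f\mapsto\sup_n|A_n(T)f|$ is bounded on a classical $L_p$-space whenever $T$ is a positive contraction. Beyond contractions, much of the theory concerns Lamperti operators, that is, weighted composition operators. Kan \cite{Kan} obtained the maximal inequality for power bounded Lamperti operators whose adjoints are also Lamperti. For positive operators with positive inverse, which are of this kind, Mart\'in-Reyes and de la Torre \cite{MT} showed that it is enough for $T$ to be \emph{mean bounded}, meaning that $\sup_n\|A_n(T)\|<\infty$. Cabral and Mart\'in-Reyes \cite{CM} found the sharp form of that result for aperiodic operators. In all these theorems distinct orbits of the underlying transformation never merge, so the problem reduces to one on the integers. For a general Lamperti operator the orbits form trees.

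On a semifinite von Neumann algebra $(\M,\tau)$, the weak type maximal ergodic inequality for positive $L_1$-$L_\infty$ contractions is due to Yeadon \cite{Ye} and the strong type inequality to Junge and Xu \cite{JX}. For operators acting on a single space $L_p(\M)$, Hong, Liao and Wang \cite{HLW} treated bounded groups of positive operators. Hong, Ray and Wang \cite{HRW} then studied the following class.

\begin{defn}
A bounded operator $T$ on $L_p(\M)$ is \emph{Lamperti} if $(Te)^*Tf=Te(Tf)^*=0$ for all orthogonal projections $e,f$ of finite trace.
\end{defn}

Their two main theorems give the maximal inequality
\begin{enumerate}
\item[(a)] on the strongly closed convex hull of the positive Lamperti contractions \cite[Theorem 1.3]{HRW};
\item[(b)] for positive power bounded $T$ such that both $T$ and $T^*$ are Lamperti, when $\M$ is finite \cite[Theorem 1.4]{HRW}.
\end{enumerate}
Ghorui, Hong and Ray \cite{GHR} have recently extended (a) to all positive contractions, by a telescoping argument that uses contractivity at every step. To our knowledge (b) has not been improved; the same hypotheses appear in the recent paper \cite{CDS}. Since a maximal inequality implies mean boundedness, the strongest possible extension of (b) among positive Lamperti operators is the following.

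\begin{Qu}
Does every mean bounded positive Lamperti operator on $L_p(\M)$ satisfy the maximal ergodic inequality?
\end{Qu}

Our main result answers this affirmatively. The notation is recalled in Section \ref{s:pre}.

\begin{thm}\label{main}
Let $\M$ be a semifinite von Neumann algebra and $T$ a positive Lamperti operator on $L_p(\M)$. Then $T$ satisfies the maximal ergodic inequality if and only if $K=\sup_n\|A_n(T)\|$ is finite. In that case
\[\big\|(A_n(T)x)_{n\geq1}\big\|_{L_p(\M;\ell_\infty)}\leq c_pK^{2p'}\|x\|_p,\qquad x\in L_p(\M),\]
where $c_p$ depends only on $p$. If $\M$ is commutative, $K^{2p'}$ can be replaced by $K^{p'}$.
\end{thm}

As far as we know, this is new already for measure spaces. There the exponent $p'$ is optimal, even for invertible operators \cite{CM}. We do not determine the optimal exponent for noncommutative $\M$; it lies between $p'$ and $2p'$.

\begin{cor}\label{bau}
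If $T$ is a mean bounded positive Lamperti operator on $L_p(\M)$, then $A_n(T)x$ converges in norm and bilaterally almost uniformly for every $x\in L_p(\M)$.
\end{cor}

When the powers are bounded, the dependence on the bound is linear. Positivity can then be dropped, and convex combinations are allowed.

\begin{thm}\label{main2}
Let $\M$ be semifinite and $K\geq1$. Let $\mathcal G$ be a set of Lamperti operators on $L_p(\M)$, not necessarily positive, all of whose finite products have norm at most $K$. Then every $T\in\overline{\operatorname{conv}}^{\,sot}(\mathcal G)$ satisfies
\[\big\|(A_n(T)x)_{n\geq1}\big\|_{L_p(\M;\ell_\infty)}\leq c\,(p')^2K\|x\|_p,\qquad x\in L_p(\M),\]
with an absolute constant $c$.
\end{thm}

The Junge--Xu constant used in \cite{HRW} is of order $(p')^2$ \cite{JX}. Thus Theorem \ref{main2} contains both (a) and (b), with the same constants up to an absolute factor. Our results neither imply the theorem of \cite{GHR} nor use it.

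In \cite{Kan,HRW} the powers of $T$ are dominated by those of a Lamperti contraction. Without the hypothesis on $T^*$ this can be impossible (Example \ref{comb}). We proceed instead in three steps.
\begin{enumerate}
\item[(i)] \emph{A weak type inequality} (Theorem \ref{weak}). For a Jordan endomorphism that need not preserve the trace, we run an integer-valued version of the filling scheme of Hopf and Chacon--Ornstein (see \cite{Kr}). Comparison of projections and a Lidskii-type inequality replace it by a scheme inside an invariant abelian subalgebra. A covering lemma then splits the input among the dyadic time scales. The splitting depends only on forward orbits, so it remains well defined when orbits merge.
\item[(ii)] \emph{Self-improvement} (Proposition \ref{self}). Averaging the scheme over many levels gives a substitute for Muckenhoupt's implication $A_p\Rightarrow A_{p-\varepsilon}$ \cite{Mu}. Interpolation then gives the strong type.
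\item[(iii)] \emph{Removal of the weight} (Proposition \ref{red}). A discrete version of Maharam's extension \cite{Ma} turns a positive Lamperti operator into a Jordan endomorphism.
\end{enumerate}
These steps occupy Sections \ref{s:weak}, \ref{s:strong} and \ref{s:mean}. Theorem \ref{main} and Corollary \ref{bau} are proved in Section \ref{s:mean}, and Theorem \ref{main2} in Section \ref{s:conv}. Section \ref{s:ex} contains examples.

\section{Preliminaries}\label{s:pre}

\subsection{Noncommutative $L_p$-spaces}
All traces are normal, semifinite and faithful. We write $s(x)$ for the support of $x\geq0$, and $\Sc(\M)$ for the span of the bounded positive elements whose support has finite trace. Equivalence and subequivalence of projections are denoted by $\sim$ and $\precsim$. We use the comparison theorem, Kaplansky's formula $e\vee f-f\sim e-e\wedge f$, and the unitary equivalence of equivalent finite projections \cite[Section V.1]{Ta}.

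Let $\mu(x)$ be the singular value function of $x$. The semifinite Lidskii--Markus inequality \cite[Theorem 3.4]{DDP} says that $|\mu(x)-\mu(y)|$ is submajorized by $\mu(x-y)$. In particular,
\begin{equation}\label{lidskii}
\|\mu(x)-\mu(y)\|_{L_r(0,\infty)}\leq\|x-y\|_r,\qquad 1\leq r<\infty.
\end{equation}

\begin{lem}\label{dyadic}
If $(e_k)_{k\leq k_0}$ are projections, then $\|\sum_k2^ke_k\|_p\leq2\big(\sum_k2^{kp}\tau(e_k)\big)^{1/p}$.
\end{lem}
\begin{proof}
Put $f_k=\bigvee_{j\geq k}e_j$ and $q_k=f_k-f_{k+1}$. The $q_k$ are mutually orthogonal, $\tau(q_k)\leq\tau(e_k)$ by Kaplansky's formula, and $\sum2^ke_k\leq\sum2^kf_k=\sum2^{k+1}q_k$.
\end{proof}

\subsection{Maximal norms}
The norm of $(x_n)$ in $L_p(\M;\ell_\infty)$ is the infimum of $\|a\|_{2p}\sup_n\|y_n\|_\infty\|b\|_{2p}$ over all factorizations $x_n=ay_nb$. It is the supremum of the norms of the finite sections. For a positive sequence it equals $\inf\{\|a\|_p:x_n\leq a\text{ for all }n\}$. See \cite[Section 2]{JX}.

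For a positive operator $T$ on $L_p(\M)$ we set
\[\|T\|_+=\sup\|Tx\|_p,\qquad \Gamma(T)=\sup\big\|(A_n(T)x)_{n\geq1}\big\|_{L_p(\M;\ell_\infty)},\]
where both suprema are over $x\geq0$ with $\|x\|_p\leq1$. The maximal inequality for arbitrary $x$ then holds with constant $4\Gamma(T)$. Since finite sections suffice, a maximal inequality extends from a dense set of elements, and passes to strong limits of bounded nets of operators with the same constant.

\subsection{Jordan homomorphisms and Lamperti operators}
Let $J$ be a normal Jordan $*$-homomorphism. By St{\o}rmer's theorem \cite{St}, $J(1)=z+z'$ for projections $z,z'$ in the center of the von Neumann algebra generated by the range of $J$, such that $J_1=zJ$ is multiplicative and $J_2=z'J$ is antimultiplicative. Hence $J$ is a positive contraction which is multiplicative on abelian subalgebras. It commutes with the bounded Borel functional calculus for functions vanishing at $0$. It also preserves equivalence of projections: if $v$ implements $e\sim f$, then $J_1(v)+J_2(v^*)$ implements $J(e)\sim J(f)$.

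\begin{thm}[{\cite[Theorem 3.3 and Proposition 3.2]{HRW}}]\label{structure}
A Lamperti operator $T$ on $L_p(\M)$ has the form $Tx=ubJ(x)$ for $x\in\Sc(\M)$. Here $J:\M\to\M$ is a normal Jordan $*$-homomorphism, $b\geq0$ is affiliated with $\M$ and its spectral projections commute with $J(\M)$, and $u\in\M$ satisfies $u^*u=s(b)=J(1)$. If $T$ is positive, then $u=J(1)$.

A positive operator $T$ is Lamperti if and only if $TxTy=0$ whenever $x,y\geq0$ and $xy=0$. Such operators are closed under composition and satisfy $|Tx|=T|x|$ for self-adjoint $x$.
\end{thm}

\section{A weak type inequality for Jordan endomorphisms}\label{s:weak}

\begin{defn}
A \emph{graded system} consists of a nonzero von Neumann algebra $\N=\N_0\oplus\dots\oplus\N_N$, a trace $\nu$ on $\N$, and a normal Jordan $*$-homomorphism $\pi:\N\to\N$ such that $\pi(\N_0)=0$, $\pi(\N_{k+1})\subseteq\N_k$, and $\nu\circ\pi\leq C\nu$ on $\Sc(\N)_+$ for some $C$.
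\end{defn}

We fix a graded system in this section and the next. The map $\pi$ preserves $\Sc(\N)_+$ and extends to a positive operator on each $L_r(\N)$. Write $A_n=A_n(\pi)$ and
\[\kappa_r=\sup\{\|A_nx\|_r:n\geq1,\ x\geq0,\ \|x\|_r\leq1\}.\]
Note that $\kappa_r\geq1$. None of the estimates below depends on $N$ or $C$.

\begin{thm}\label{weak}
Let $1\leq r<\infty$, $t>0$ and $x\in\Sc(\N)_+$. Then $x=g+w-\pi w$ with $g,w\in\Sc(\N)_+$ such that
\[g\leq t\,\big(s(x)\vee s(\pi w)\big),\qquad \max\{\nu(s(w)),\nu(s(\pi w))\}\leq\Big(\frac{96\,\kappa_r\|x\|_r}{t}\Big)^r.\]
\end{thm}

This is a weak type inequality. Indeed, whenever $x=g+w-\pi w$ with $0\leq g\leq t$ and $w\geq0$, we have $A_nx\leq t+w/n$, and therefore
\begin{equation}\label{compress}
s(w)^\perp(A_nx)\,s(w)^\perp\leq t,\qquad n\geq1.
\end{equation}

By homogeneity it suffices to treat $t=2$. Define $v,a,w\in\Sc(\N)_+$ by
\begin{equation}\label{scheme}
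v=x+\pi w,\qquad a=\lfloor v\rfloor,\qquad w=(a-1)_+.
\end{equation}
These equations determine the components in $\N_N,\N_{N-1},\dots,\N_0$ successively. The element $g=v-w$ satisfies
\begin{equation}\label{good}
x=g+w-\pi w,\qquad 0\leq g\leq2s(v)=2\big(s(x)\vee s(\pi w)\big).
\end{equation}
For an integer $m\geq1$ write $E_m(y)=\chi_{[m,\infty)}(y)$. Since $\pi w\leq v$, we have $E_m(\pi w)\wedge E_m(v)^\perp=0$. Hence
\begin{equation}\label{sub}
E_m(\pi w)\precsim E_m(v)=E_m(a).
\end{equation}
As $\pi w$ has integer spectrum and $s(w)\leq s(a)$, both $\nu(s(\pi w))$ and $\nu(s(w))$ are at most $\nu(s(a))$. We estimate this trace using three lemmas.

\begin{lem}\label{chain}
Let $0=q_0\leq\dots\leq q_l=1$ be projections in a von Neumann algebra $\mathcal A$, and let $f_1,\dots,f_d$ be finite projections in $\mathcal A$. There are projections $\hat f_m\sim f_m$ and a finite partition of $1$ into central projections $z$ such that, for each $z$, the set of all $zq_j$ and $z\hat f_m$ is totally ordered.
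\end{lem}
\begin{proof}
It suffices to insert one projection $f$, since we can then repeat the construction in each $z\mathcal A$ with the enlarged chain. By the comparison theorem there is a finite central partition such that, for each of its members $z$ and each $j$, either $zf\precsim zq_j$ or $zq_j\precsim zf$. Fix $z$ and take the least $j\geq1$ with $zf\precsim zq_j$. Then $zq_{j-1}\precsim zf$, so there are projections $q'\leq f'\leq zq_j$ with $q'\sim zq_{j-1}$ and $f'\sim zf$. As $q'$ is finite, some unitary $u$ of $zq_j\mathcal Aq_j$ satisfies $uq'u^*=zq_{j-1}$. Put $z\hat f=uf'u^*$. This projection lies between $zq_{j-1}$ and $zq_j$.
\end{proof}

The next lemma makes the scheme \eqref{scheme} commutative without increasing the norm of its input.

\begin{lem}\label{model}
There are a finite-dimensional abelian $*$-subalgebra $\B\subseteq\N$ with $\pi(\B)\subseteq\B$, and elements $\hat a,\hat x\in\B\cap\Sc(\N)_+$ with integer spectra, such that
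\[\hat a=\hat x+\pi\big((\hat a-1)_+\big),\qquad E_m(\hat a)\sim E_m(a)\quad(m\geq1),\qquad \|\hat x\|_r\leq\|x\|_r.\]
\end{lem}
\begin{proof}
We construct the components $\B_k,\hat a_k,\hat x_k$ in $\N_k$ by downward induction. All objects with index $N+1$ are taken to be zero. Suppose that step $k+1$ is complete, and put
\[y=\pi(w_{k+1}),\qquad \hat y=\pi\big((\hat a_{k+1}-1)_+\big).\]
Since $\pi$ preserves equivalence, \eqref{sub} gives
\begin{equation}\label{sub2}
E_m(\hat y)=\pi(E_{m+1}(\hat a_{k+1}))\sim\pi(E_{m+1}(a_{k+1}))=E_m(y)\precsim E_m(a_k).
\end{equation}

Consider the abelian algebra generated by $\pi(\B_{k+1})$ and $1_{\N_k}$. List its minimal projections so that the corresponding values of $\hat y$ are nonincreasing. Their partial sums form a chain $(q_j)$ which spans this algebra and contains every $E_m(\hat y)$. Apply Lemma \ref{chain} in $\N_k$ to this chain and to the projections $f_m=E_m(a_k)$, of which only finitely many are nonzero. Let $\B_k$ be generated by the resulting projections $z$, $q_j$ and $\hat f_m$. It is abelian and finite-dimensional, and contains $\pi(\B_{k+1})$.

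Two comparable projections of finite trace are ordered in the same way as their traces. Applying this under each $z$, and using \eqref{sub2}, we obtain
\[\hat f_{m+1}\leq\hat f_m,\qquad E_m(\hat y)\leq\hat f_m.\]
Define $\hat a_k=\sum_m\hat f_m$ and $\hat x_k=\hat a_k-\hat y$. Then $E_m(\hat a_k)=\hat f_m$, and $\hat x_k$ is positive with integer spectrum.

It remains to estimate $\hat x_k$. Fix $z$, and send each finite-trace member $q$ of the chain $\{zq_j,z\hat f_m\}$ to $\chi_{(0,\nu(q))}$. This extends to a trace-preserving $*$-homomorphism from the span of these members into $L_\infty(0,\infty)$. It sends $z\hat a_k$ to $\mu(za_k)$ and $z\hat y$ to $\mu(zy)$. Since $\mu(zy)\leq\mu(za_k)\leq\mu(zv_k)$ and $v_k-y=x_k$, inequality \eqref{lidskii} yields
\[\|z\hat x_k\|_r=\|\mu(za_k)-\mu(zy)\|_r\leq\|\mu(zv_k)-\mu(zy)\|_r\leq\|zx_k\|_r.\]
Summing the $r$-th powers over $z$ and $k$ completes the proof.
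\end{proof}

For integers $i,h\geq0$, let $\phi_i(h)$ be the number of integers in $(2^{i-3},2^i]$ that do not exceed $h$. Each positive integer belongs to exactly three of these intervals.

\begin{lem}\label{cover}
Let $(\alpha_j)_{j\geq0}$ and $(\xi_j)_{j\geq0}$ be finitely supported sequences of nonnegative integers with $\alpha_j=\xi_j+(\alpha_{j+1}-1)_+$. If $\alpha_0\geq1$, then for some $i\geq0$,
\[\frac1{2^{i+1}}\sum_{j<2^{i+1}}\big(\phi_i(\alpha_j)-\phi_i(\alpha_j-\xi_j)\big)\geq\frac1{16}.\]
\end{lem}
\begin{proof}
Call a pair of integers $(j,h)$ an \emph{arrival} if $(\alpha_{j+1}-1)_+<h\leq\alpha_j$. The sum in the statement counts the arrivals with $j<2^{i+1}$ and $2^{i-3}<h\leq2^i$.

Let $n\geq1$ be the largest integer with $\alpha_{n-1}\geq n/2$. For each integer $m$ with $n/4<m\leq\lceil n/2\rceil$, let $d\geq0$ be the largest integer such that $\alpha_{n-1+d}\geq m+d$. It exists because $d=0$ qualifies. By the maximality of $d$, the pair
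\[(j,h)=(n-1+d,\ m+d)\]
is an arrival. If $d\geq1$, the maximality of $n$ gives $m+d<(n+d)/2$, so $d<n/2$ and $h<n$. If $d=0$, then $h=m\leq n$. In both cases $j<2n$ and $n/4<h\leq n$.

Different values of $m$ give different values of $h-j$, so we have found at least $n/4$ arrivals. It remains to choose $i$ with $2^{i-1}<n\leq2^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Take $\B,\hat a,\hat x$ from Lemma \ref{model} and put
\[x^{(i)}=\phi_i(\hat a)-\phi_i(\hat a-\hat x)\in\B.\]
Then $0\leq x^{(i)}\leq\hat x$ and $\sum_ix^{(i)}=3\hat x$, so $\sum_i(x^{(i)})^r\leq3\hat x^r$. For each character $\omega$ of $\B$, the sequences $\alpha_j=\omega(\pi^j\hat a)$ and $\xi_j=\omega(\pi^j\hat x)$ satisfy the recursion of Lemma \ref{cover}, and $\omega(\pi^jx^{(i)})=\phi_i(\alpha_j)-\phi_i(\alpha_j-\xi_j)$. That lemma therefore gives
\[s(\hat a)\leq16^r\sum_i\big(A_{2^{i+1}}x^{(i)}\big)^r.\]
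Taking traces, we obtain
\[\nu(s(a))=\nu(s(\hat a))\leq(16\kappa_r)^r\sum_i\|x^{(i)}\|_r^r\leq(48\kappa_r)^r\|x\|_r^r.\]
Together with \eqref{good}, this is the assertion for $t=2$.
\end{proof}

\section{Strong type inequalities for Jordan endomorphisms}\label{s:strong}

In this section we deduce the following estimates from Theorem \ref{weak}.

\begin{thm}\label{strong}
For every graded system:
\begin{enumerate}
\item[(i)] $\Gamma(\pi)\leq c_p\kappa_p^{2p'}$, and $\Gamma(\pi)\leq c_p\kappa_p^{p'}$ if $\N$ is commutative;
\item[(ii)] $\Gamma(\pi)\leq c\,(p')^2\max\{\kappa_p,\kappa_1^{1/p}\}$.
\end{enumerate}
\end{thm}

We need a weak type estimate that improves when the level is far below the nonzero spectrum of $x$. Let $B>0$ and let $L\geq1$ be an integer. We say that $W(B,L)$ holds if, for all $t,\lambda>0$ and all $x\in\Sc(\N)_+$ with $x\geq\lambda s(x)$, there is a projection $e$ such that
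\[e^\perp(A_nx)e^\perp\leq t\quad(n\geq1),\qquad \nu(e)^{1/p}\leq B\Big(\frac t\lambda\Big)^{1/L}\frac{\|x\|_p}t.\]
When $t\geq\lambda$ and $B\geq96\kappa_p$, such a projection is provided by Theorem \ref{weak} and \eqref{compress}. So only the case $t<\lambda$ will need checking.

\begin{prop}\label{self}
Put $D=96\kappa_p$ and $H=\lceil(8D)^{p'}\rceil$. Then $W(3D,2H)$ holds.
\end{prop}
\begin{proof}
Say that $x\in\Sc(\N)_+$ has \emph{size} $(\lambda,\alpha)$ if $\|x\|_p\leq\alpha$ and $\nu(s(x))^{1/p}\leq\alpha/\lambda$. We claim that such an element can be written as $x=x'+w'-\pi w'$ with $x',w'\in\Sc(\N)_+$, where
\begin{equation}\label{step}
x'\text{ has size }(4^{-H}\lambda,\alpha/2),\qquad \nu(s(w'))^{1/p}\leq\frac{4^H\alpha}{2\lambda}.
\end{equation}

For $1\leq k\leq H$, apply Theorem \ref{weak} with $r=p$ at level $t_k=2^{-k}\lambda$. We get $x=g_k+w_k-\pi w_k$ with $g_k\leq t_ks(g_k)$ and
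\[\nu(s(w_k))^{1/p}\leq\frac{D\alpha}{t_k},\qquad \nu(s(g_k))^{1/p}\leq\frac\alpha\lambda+\frac{D\alpha}{t_k}\leq\frac{2D\alpha}{t_k}.\]
Set $x'=H^{-1}\sum_kg_k$ and $w'=H^{-1}\sum_kw_k$. By Lemma \ref{dyadic},
\[\|x'\|_p\leq\frac1H\Big\|\sum_kt_ks(g_k)\Big\|_p\leq4DH^{-1/p'}\alpha\leq\frac\alpha2.\]
Both $\nu(s(x'))^{1/p}$ and $\nu(s(w'))^{1/p}$ are at most $\sum_k2D\alpha/t_k\leq4D2^H\alpha/\lambda$. Since $2^H\geq8D$, this proves \eqref{step}.

Now let $x\geq\lambda s(x)$ and $t<\lambda$. Then $x$ has size $(\lambda,\alpha)$ with $\alpha=\|x\|_p$. Let $d\geq0$ be the largest integer with $4^{-Hd}\lambda\geq t$. Applying \eqref{step} $d$ times gives $x=x''+w''-\pi w''$, where $\|x''\|_p\leq2^{-d}\alpha$ and
\[\nu(s(w''))^{1/p}\leq\sum_{j=1}^d\Big(\frac{4^H}2\Big)^j\frac\alpha\lambda\leq2\cdot2^{-d}\frac\alpha t.\]
Finally, apply Theorem \ref{weak} to $x''$ at level $t$. Altogether $x=g+w-\pi w$ with $0\leq g\leq t$, $w\geq0$ and
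\[\nu(s(w))^{1/p}\leq(D+2)2^{-d}\alpha/t.\]
By the maximality of $d$ we have $2^{-d}\leq2(t/\lambda)^{1/(2H)}$. As $2(D+2)\leq3D$, the result follows from \eqref{compress}.
\end{proof}

The next proposition is a variant of the noncommutative Marcinkiewicz theorem of Junge and Xu \cite{JX}. The argument is in the spirit of \cite{Di,CR}; we include it to keep track of $L$.

\begin{prop}\label{interp}
If $W(B,L)$ holds, then $\Gamma(\pi)\leq192BL^{1+1/p}$. If moreover $\N$ is commutative, then $\Gamma(\pi)\leq16BL^{1/p}$.
\end{prop}
\begin{proof}
We may take $x\in\Sc(\N)_+$ with finite spectrum. Write it as the finite sum of the elements $x_m=x\chi_{(2^{Lm},2^{L(m+1)}]}(x)$, $m\in\mathbb Z$. For each integer $k<L(m+1)$, let $e_{m,k}$ be the projection given by $W(B,L)$ for $x_m$, with $\lambda=2^{Lm}$ and $t=2^k$. Put
\[f_{m,k}=\bigvee_{k\leq j<L(m+1)}e_{m,j},\qquad q_{m,k}=f_{m,k}-f_{m,k+1},\qquad d(m,k)=m-\lfloor k/L\rfloor,\]
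where an empty join is zero. For fixed $m$, the function $d(m,\cdot)$ takes each nonnegative integer value $L$ times. Since $\nu(q_{m,k})\leq\nu(e_{m,k})$,
\begin{equation}\label{qtrace}
2^k\nu(q_{m,k})^{1/p}\leq B2^{k/L-m}\|x_m\|_p\leq2B\,2^{-d(m,k)}\|x_m\|_p.
\end{equation}

Fix $m,n$ and let $h=A_nx_m$. Then $q_{m,k}hq_{m,k}\leq2^{k+1}q_{m,k}$. For the largest $k$ this holds because $\|h\|_\infty\leq2^{L(m+1)}$, and for the others because $q_{m,k}\leq e_{m,k+1}^\perp$. The projection $1-\sum_kq_{m,k}$ lies below every $e_{m,k}^\perp$, so it annihilates $h$. Hence
\[\|h^{1/2}\xi\|\leq\sum_k2^{(k+1)/2}\|q_{m,k}\xi\|\]
for every vector $\xi$. As $\sum_k(1+d(m,k))^{-2}\leq2L$, the Cauchy--Schwarz inequality gives
\[A_nx_m\leq4L\sum_k(1+d(m,k))^2\,2^kq_{m,k}.\]
Summing over $m$, we obtain a majorant independent of $n$:
\[A_nx\leq4L\sum_{d\geq0}(1+d)^2y_d,\qquad y_d=\sum_k2^kq_{\lfloor k/L\rfloor+d,\,k}.\]
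Each $m$ occurs $L$ times in $y_d$, and $\sum_m\|x_m\|_p^p=\|x\|_p^p$. So Lemma \ref{dyadic} and \eqref{qtrace} give
\[\|y_d\|_p\leq4B\,2^{-d}L^{1/p}\|x\|_p.\]
The first assertion follows because $\sum_d(1+d)^22^{-d}=12$. If $\N$ is commutative, then $h\leq\sum_k2^{k+1}q_{m,k}$. Hence $A_nx\leq2\sum_dy_d$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Part (i) follows from Propositions \ref{self} and \ref{interp}, since $1+p'/p=p'$.

For (ii), let $x\geq\lambda s(x)$ and $t<\lambda$. Then $\|x\|_1\leq\lambda^{1-p}\|x\|_p^p$. Theorem \ref{weak} with $r=1$ gives a decomposition for which
\[\nu(s(w))^{1/p}\leq(96\kappa_1)^{1/p}\Big(\frac t\lambda\Big)^{1/p'}\frac{\|x\|_p}t.\]
Thus $W(B,L)$ holds with $B=96\max\{\kappa_p,\kappa_1^{1/p}\}$ and $L=\lceil p'\rceil$, and Proposition \ref{interp} applies.
\end{proof}

\section{Ergodic theorems for mean bounded Lamperti operators}\label{s:mean}

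We now reduce positive Lamperti operators to graded systems.

\begin{prop}\label{red}
Let $T$ be a positive Lamperti operator on $L_p(\M)$. There is a family of graded systems $(\N,\nu,\pi)$, commutative if $\M$ is, such that $\Gamma(T)\leq\sup_\pi\Gamma(\pi)$ and, on $L_p(\N)$,
\[\|A_n(\pi)\|_+\leq4\|A_n(T)\|_+,\qquad \|\pi^n\|_+\leq4\|T^n\|_+\qquad(n\geq1).\]
\end{prop}

The norm estimates rest on a convolution inequality. It is a form of the known fact that positive maps act on vector-valued noncommutative $L_p$-spaces (cf.\ \cite{Pi,JX}). We give a direct proof.

\begin{lem}\label{conv}
Let $G$ be a discrete abelian group and $(R_\gamma)_{\gamma\in G}$ a finitely supported family of positive operators on $L_p(\M)$, with sum $R$. For every positive $f\in\ell_p(G;L_p(\M))$,
\[\Big\|\sum_\gamma R_\gamma f(\cdot+\gamma)\Big\|_p\leq4\|R\|_+\|f\|_p.\]
\end{lem}
\begin{proof}
We test against a positive $y\in\ell_{p'}(G;L_{p'}(\M))$. By density, assume that $f$ and $y$ are finitely supported, and that their values lie in $\Sc(\M)_+$ and have finite spectra. Let $e$ be a projection of finite trace dominating the supports of all these values. For $\varepsilon>0$ put
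\[F=\varepsilon e+\sum_hf(h)^p,\qquad Y=\varepsilon e+\sum_hy(h)^{p'}.\]
Taking complex powers on supports, define
\[\xi_z(h)=F^{\frac1{2p}-\frac z2}f(h)^{\frac{pz}2},\qquad \eta_z(h)=Y^{\frac1{2p'}-\frac{1-z}2}y(h)^{\frac{p'(1-z)}2},\]
and set $f_z=\xi_z\xi_{\bar z}^*$ and $y_z=\eta_z\eta_{\bar z}^*$. The function
\[\Phi(z)=\sum_{\gamma,h}\tau\big(R_\gamma(f_z(h+\gamma))\,y_z(h)\big)\]
is entire and bounded on the strip $0\leq\operatorname{Re}z\leq1$. The pairing to be estimated is $\Phi(1/p)$.

By polarization, $f_z=\frac14\sum_{j=0}^3i^j(\xi_z+i^j\xi_{\bar z})(\xi_z+i^j\xi_{\bar z})^*$. Thus $f_z$ is a combination, with unimodular coefficients, of four positive functions whose sum is $\tilde f=\xi_z\xi_z^*+\xi_{\bar z}\xi_{\bar z}^*$. Define $\tilde y$ in the same way. Positivity gives
\[|\Phi(z)|\leq\sum_{\gamma,h}\tau\big(R_\gamma(\tilde f(h+\gamma))\,\tilde y(h)\big).\]
If $\operatorname{Re}z=0$, then $\tilde f(h)\leq2F^{1/p}$ and $\sum_h\tilde y(h)\leq2Y^{1/p'}$. If $\operatorname{Re}z=1$, then $\sum_h\tilde f(h)\leq2F^{1/p}$ and $\tilde y(h)\leq2Y^{1/p'}$. On both lines,
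\[|\Phi(z)|\leq4\tau\big(R(F^{1/p})Y^{1/p'}\big)\leq4\|R\|_+\tau(F)^{1/p}\tau(Y)^{1/p'}.\]
Apply the three lines theorem and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Write $T=bJ$ as in Theorem \ref{structure}. We first discretize $b$. Fix $j\geq1$ and put $\rho=1+1/j$. For $|m|\leq j^2$ let
\[z_m=\chi_{[\rho^m,\rho^{m+1})}(b),\qquad T_mx=(\rho^mb^{-1}z_m)Tx,\qquad S=\sum_mT_m.\]
Each $T_m$ is positive, and $T_mx=\rho^mz_mJ(x)$ on $\Sc(\M)$. We have $Sx=\theta_j(b)Tx$, where $0\leq\theta_j\leq1$ and $\theta_j\to1$ pointwise on $(0,\infty)$. Consequently $\|S\|\leq\|T\|$, and $S\to T$ strongly as $j\to\infty$. Since $\theta_j(b)$ commutes with $Tx$, we also have $0\leq S^nx\leq T^nx$ for $x\geq0$.

For $N\geq1$ let $I=\{0,\dots,N\}\times\mathbb Z$. Let $\N=\ell_\infty(I)\overline\otimes\M$, graded by the first coordinate, and define
\[\nu(y)=\sum_{(k,l)\in I}\rho^{-pl}\tau(y(k,l)),\qquad (\pi y)(k,l)=\sum_mz_mJ\big(y(k+1,l+m)\big).\]
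Here functions on $I$ are extended by zero. The $z_m$ are mutually orthogonal and commute with $J(\M)$, so $\pi$ is a normal Jordan $*$-homomorphism. The formula $(Vy)(k,l)=\rho^{-l}y(k,l)$ defines an isometric order isomorphism from $L_p(\N,\nu)$ onto $\ell_p(I;L_p(\M))$. On $\Sc(\N)$ we have $V\pi=UV$, where
\[(Uf)(k,l)=\sum_mT_mf(k+1,l+m).\]

Now $U^n$ and $A_n(U)$ are compressions to $I$ of convolution operators on $\mathbb Z^2$. Their coefficients are positive operators, with sums $S^n$ and $A_n(S)$ respectively. Lemma \ref{conv} gives the two norm estimates. In particular, for $y\in\Sc(\N)_+$,
\begin{equation}\label{Lone}
\nu(\pi^ny)=\|\pi^n(y^{1/p})\|_p^p\leq(4\|T^n\|_+)^p\,\nu(y),
\end{equation}
so $(\N,\nu,\pi)$ is a graded system.

Finally, fix $x\geq0$ and $n_0\geq1$. Let $f$ equal $x$ on $\{0,\dots,N\}^2$ and zero elsewhere. For all $n\leq n_0$, the function $A_n(U)f$ equals $A_n(S)x$ on $Q=\{n_0j^2,\dots,N-n_0j^2\}^2$. A majorant of $(A_n(U)f)_n$ therefore majorizes $(A_n(S)x)_{n\leq n_0}$ at each point of $Q$. It follows that
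\[|Q|\,\big\|(A_n(S)x)_{n\leq n_0}\big\|_{L_p(\M;\ell_\infty)}^p\leq\Gamma(\pi)^p(N+1)^2\|x\|_p^p.\]
Letting $N$, then $j$, and then $n_0$ tend to infinity gives $\Gamma(T)\leq\sup_{j,N}\Gamma(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The maximal norm dominates the norm of each term, so mean boundedness is necessary. Conversely, the systems of Proposition \ref{red} satisfy $\kappa_p\leq4K$. Both estimates follow from Theorem \ref{strong}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bau}]
On $\ell_p(\mathbb Z;L_p(\M))$ put $(\mathbf Tf)(k)=Tf(k+1)$. This is a positive Lamperti operator, and it is mean bounded by Lemma \ref{conv}. Let $f$ equal $y\geq0$ at $0$ and vanish elsewhere. Then $A_{n+1}(\mathbf T)f(-n)=T^ny/(n+1)$, so Theorem \ref{main} yields
\[\sum_{n\geq0}(n+1)^{-p}\|T^ny\|_p^p<\infty.\]
By linearity this holds for all $y\in L_p(\M)$. In particular $T^ny/n\to0$. By reflexivity and the mean ergodic theorem \cite[Section 2.1]{Kr}, $A_n(T)$ converges strongly to the projection $P$ onto $\ker(1-T)$ along $\overline{\operatorname{ran}}(1-T)$.

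Let $L_p(\M;c_0)$ be the closure of the finitely supported sequences in $L_p(\M;\ell_\infty)$. It contains $\ell_p(L_p(\M))$, because a positive sequence satisfies $y_n\leq(\sum_{k\geq m}y_k^p)^{1/p}$ for $n\geq m$. It therefore contains the sequence $A_n(T)(y-Ty)=(y-T^ny)/n$. By density and Theorem \ref{main}, $(A_n(T)x-Px)_n\in L_p(\M;c_0)$ for every $x$. Sequences in this space converge to zero bilaterally almost uniformly \cite[Lemma 6.2]{JX}.
\end{proof}

\section{Ergodic theorem for convex hulls of Lamperti operators}\label{s:conv}

Let $T$ be a positive Lamperti operator with $\sup_{n\geq0}\|T^n\|_+\leq K$. The systems of Proposition \ref{red} satisfy $\kappa_p\leq4K$, and $\kappa_1\leq(4K)^p$ by \eqref{Lone}. Theorem \ref{strong}(ii) therefore gives
\begin{equation}\label{power}
\Gamma(T)\leq c\,(p')^2K.
\end{equation}
To remove positivity we use the familiar off-diagonal device, adjusted for the antimultiplicative part of $J$. Let $e_{ij}$ be the matrix units of $M_2$.

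\begin{lem}\label{corner}
To each Lamperti operator $S$ on $L_p(\M)$ one can associate a positive Lamperti operator $\hat S$ on $L_p(M_2\otimes\M)$ in such a way that
\[\hat S(e_{12}\otimes x)=e_{12}\otimes Sx,\qquad \|\hat S_1\cdots\hat S_n\|_+\leq4\|S_1\cdots S_n\|.\]
\end{lem}
\begin{proof}
Write $S=ubJ$ and $J=J_1+J_2$ as in Section \ref{s:pre}. For $X=(x_{ij})$ put
\[\tilde J(X)=\begin{pmatrix}J_1x_{11}&J_1x_{12}\\ J_1x_{21}&J_1x_{22}\end{pmatrix}+\begin{pmatrix}J_2x_{22}&J_2x_{12}\\ J_2x_{21}&J_2x_{11}\end{pmatrix}.\]
The first summand is a $*$-homomorphism and the second a $*$-antihomomorphism, and their ranges are orthogonal. So $\tilde J$ is a Jordan $*$-homomorphism. With $W=\operatorname{diag}(u,1)$, define
\[\hat SX=W(1\otimes b)\tilde J(X)W^*,\qquad X\in\Sc(M_2\otimes\M).\]
Since $bJ_1(x)=zu^*Sx$ and $bJ_2(x)=z'u^*Sx$, this map extends boundedly to $L_p$. It is positive, and it is Lamperti because $W^*W\geq\tilde J(1)$. The first identity is immediate.

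Let $P=S_1\cdots S_n$ and $\hat P=\hat S_1\cdots\hat S_n$. For $x\geq0$, the element $(e_{12}+e_{21})\otimes x$ has modulus $1\otimes x$. Hence Theorem \ref{structure} gives
\[\|\hat P(1\otimes x)\|_p=\|e_{12}\otimes Px+e_{21}\otimes(Px)^*\|_p=2^{1/p}\|Px\|_p.\]
If $X\geq0$ and $x=x_{11}+x_{22}$, then $X\leq2\operatorname{diag}(x_{11},x_{22})\leq2(1\otimes x)$ and $\|x\|_p\leq2^{1/p'}\|X\|_p$. Thus $\|\hat PX\|_p\leq4\|P\|\|X\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The convex hull of $\mathcal G$ is bounded, so it suffices to consider a convex combination $T=\sum_{i=1}^d\alpha_iS_i$ with $S_i\in\mathcal G$. Put $R=\sum_i\alpha_i\hat S_i$.

We use the skew product of the random ergodic theorem. Give $\Omega=\{1,\dots,d\}^{\mathbb N_0}$ the product probability with marginals $(\alpha_i)$, and let $\sigma$ be the one-sided shift. On $L_p(\Omega;L_p(M_2\otimes\M))$ define
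\[(\mathbf Tf)(\omega)=\hat S_{\omega_0}f(\sigma\omega).\]
This is a positive Lamperti operator by Theorem \ref{structure}. Since $\sigma$ preserves the measure and
\[(\mathbf T^nf)(\omega)=\hat S_{\omega_0}\cdots\hat S_{\omega_{n-1}}f(\sigma^n\omega),\]
Lemma \ref{corner} gives $\|\mathbf T^n\|_+\leq4K$. Hence $\Gamma(\mathbf T)\leq4c\,(p')^2K$ by \eqref{power}.

For a constant function $f=X\geq0$ we have $\int_\Omega\mathbf T^nf=R^nX$. Integrating a majorant of $(A_n(\mathbf T)f)_n$ shows that $\Gamma(R)\leq\Gamma(\mathbf T)$. Finally,
\[A_n(R)(e_{12}\otimes x)=e_{12}\otimes A_n(T)x,\]
and taking a matrix entry does not increase the maximal norm. This proves the theorem.
\end{proof}

\section{Examples}\label{s:ex}

\begin{exa}\label{comb}
On $\ell_p(\mathbb Z\times\{0,1\})$ let $Tf(k,i)=f(k+1,0)$. This is a positive Lamperti operator with $\|T^n\|=2^{1/p}$ for all $n\geq1$. Suppose that a positive Lamperti contraction $S$ satisfies $T^n\leq CS^n$ for all $n$. The case $n=1$ forces $Sf(k,i)=h(k,i)f(k+1,0)$ with $h\geq1/C$. Contractivity gives $h(k,0)^p\leq1-C^{-p}$. Then $S^n\delta_{(n,0)}(0,0)\to0$, whereas $T^n\delta_{(n,0)}(0,0)=1$, a contradiction. So the domination used in \cite{Kan,HRW} can fail when $T^*$ is not Lamperti.
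\end{exa}

\begin{exa}
Let $0<\gamma<1$ and let $Tf(k)=f(k+1)$ on $\ell_p(\{1,2,\dots\},k^{-\gamma})$. Since $k^{-\gamma}$ is a Muckenhoupt weight, $T$ is mean bounded, while $\|T^n\|=(n+1)^{\gamma/p}$. Thus the hypothesis of Theorem \ref{main} is strictly weaker than power boundedness.
\end{exa}

\begin{exa}
For $K\geq1$, the operator $T(x_1,x_2)=(Kx_2,0)$ on $\ell_p^2$ has $\sup_n\|T^n\|=K$ and $\|A_2(T)\|\geq K/2$. Hence the linear dependence on $K$ in Theorem \ref{main2} is optimal.
\end{exa}

\end{document}
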